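# Finite automorphism groups of isolated hypersurface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local form of Hurwitz's problem: how large can a finite group of symmetries of an isolated hypersurface singularity be, in terms of its Milnor number $\mu$ or its Tjurina number $\tau\le\mu$? For singularities of multiplicity at least $3$ we find the exact order of growth in every dimension. The main results are these.

**Theorems 3.0 and 4.1.** *Let $f$ be a holomorphic germ in $n$ variables with an isolated critical point and of order at least $m\ge3$. Let $G$ be a finite abelian group of automorphisms of $(\mathbb C^n,0)$ preserving $f$. Then*
$$\#G\le \tau^{(m-1)/(m-2)};$$
*in particular $\#G\le\mu^2$. If $m>n$, then $\#G\le \frac{m}{m-n}\,\mu$. The first exponent is optimal for every $n\ge m$, and the second for every $n<m$.*

**Theorem 5.1.** *Let $X\subset(\mathbb C^n,0)$ be an isolated hypersurface singularity of multiplicity at least $3$ which is not quasi-homogeneous. Let $G$ be a finite abelian group of automorphisms of $X$. Then*
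$$\#G\le \min\{2(n+1)\tau^3,\ (\tau+1)^n\},$$
*and the exponent $\min\{3,n\}$ is optimal for every $n\ge2$.*

All the bounds hold for arbitrary finite groups after multiplication by the Jordan constant of $GL_n(\mathbb C)$.

## Introduction

A curve of genus $g\ge2$ has at most $84(g-1)$ automorphisms. Xiao proved a linear bound for surfaces of general type, first for abelian groups by counting semi-invariant pluricanonical forms [X1], and then for all groups [X2]. Hacon, McKernan and Xu proved that the order is at most linear in the volume in every dimension [HMX].

The same question can be asked of a singular point. Let $f$ be a germ with an isolated critical point, and let $\operatorname{Aut}(f)$ be the group of coordinate changes preserving $f$. A quadratic part such as $x_1x_2$ may admit a torus of symmetries, so one assumes that $f$ has order at least $3$. The finite subgroups of $\operatorname{Aut}(f)$ then have bounded order. Their structure was studied by Jänich [J], Wall [W2] and Müller [M]. The closest quantitative results known to us are the following.

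*The homogeneous case* (see Orlik–Solomon [OS]). *If $f$ is a form of degree $d\ge3$, so that $\mu=(d-1)^n$, then an abelian group of linear symmetries of $f$ has order at most $d^n$.*

*Groups of prime order* (Chulkov [Ch]). *If $f$ has a symmetry of prime order $p$, then $\mu\ge p-1$.*

*The general case* (see Hertling [He]). *A finite subgroup of $\operatorname{Aut}(f)$ acts faithfully on the Milnor lattice, and hence embeds in $GL_\mu(\mathbb Z)$.*

The first two results suggest a linear bound, while the third gives only a bound exponential in $\mu$, or worse. Finite determinacy gives a polynomial bound whose degree is the number of variables. We know of no earlier determination of the true order of growth, and we have not seen a conjecture for it.

A linear bound turns out to be false, but there is a polynomial bound whose degree does not depend on the dimension. Write $J(n)$ for the Jordan constant (Fact 1.2).

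*Theorems 3.0 and 4.1. Let $f$ have an isolated critical point of order at least $m\ge3$, and let $G\subset\operatorname{Aut}(f)$ be finite. Then*
$$\#G\le J(n)\,\tau^{(m-1)/(m-2)},\qquad\text{and}\qquad \#G\le J(n)\,\frac{m}{m-n}\,\mu\quad\text{if } m>n .$$

*Theorem 5.1. Let $X=\{f=0\}$ be as in the abstract, and let $G\subset\operatorname{Aut}(X)$ be finite. Then*
$$\#G\le J(n)\min\{2(n+1)\tau^3,\ (\tau+1)^n\}.$$

Examples show that these exponents are exact. Thus, among germs of order at least $m$ in $n$ variables, a linear bound for $\operatorname{Aut}(f)$ holds precisely when $m>n$. We do not determine the best constants.

The proofs compare the characters of an abelian group $G$ with a set of lattice points. After diagonalizing $G$, every monomial is a semi-invariant, and $\partial f/\partial x_j$ has the character inverse to that of $x_j$. This confines the Jacobian ideal to a monomial ideal, whose complement is a set $\mathcal D$ of at most $\tau$ lattice points. The main point is that any $m-1$ characters of $G$ can be translated simultaneously into the set of characters of $\mathcal D$. For $m=3$, this says that every character is a difference of two characters of $\mathcal D$.

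# Chapter I. Symmetries of a function germ: the sharp exponent

## §1. Preliminaries on singularities

Put $\mathcal O=\mathbb C\{x_1,\dots,x_n\}$, with maximal ideal $\mathfrak m$. For $f\in\mathfrak m^2$ let $J_f$ be the ideal generated by the partial derivatives $\partial_jf$, and put
$$\mu=\dim\mathcal O/J_f,\qquad \tau=\dim\mathcal O/(f,J_f).$$
These numbers are finite exactly when the critical point is isolated. They depend only on the isomorphism class of $X=\{f=0\}$; see [GLS, Chapter I]. By $\operatorname{Aut}(X)$ we mean the group of automorphisms of the analytic algebra $\mathcal O_X=\mathcal O/(f)$.

We write $\mathbb N=\{0,1,2,\dots\}$, and $e_1,\dots,e_n$ for the standard basis of $\mathbb Z^n$. For $b\in\mathbb Z^n$ put $|b|=\sum|b_i|$. The relation $z\le b$ is meant coordinatewise.

**Fact 1.1 (linearization).** *Let $f\in\mathfrak m^2$ be nonzero.*

(i) *A finite subgroup of $\operatorname{Aut}(f)$ acts linearly in suitable coordinates.*

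(ii) *If $G\subset\operatorname{Aut}(X)$ is finite, there is a presentation $\mathcal O_X\cong\mathcal O/(f')$ in which $G$ acts linearly and faithfully on the coordinates, and $f'$ is a semi-invariant.*

*Proof.* For (i), average a section of $\mathfrak m\to\mathfrak m/\mathfrak m^2$ over $G$. For (ii), do the same with the maximal ideal of $\mathcal O_X$. This gives an equivariant surjection $\mathcal O\to\mathcal O_X$ with a principal kernel $I$. Averaging a section of $I\to I/\mathfrak mI$ gives a semi-invariant generator of $I$. The linear action is faithful, since an automorphism is determined by its effect on the coordinates. ∎

**Fact 1.2 (Jordan).** *There is a constant $J(n)$ such that every finite subgroup of $GL_n(\mathbb C)$ has an abelian subgroup of index at most $J(n)$. One can take $J(n)=(n+1)!$ for $n\ge71$* [Co].

By Facts 1.1 and 1.2, it is enough to treat finite groups of diagonal matrices.

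**Fact 1.3** ([GLS, Corollary I.2.24]). *If $\tau<\infty$, the Taylor polynomial of $f$ of degree $\tau+1$ defines a singularity isomorphic to $X$.*

The singularity $X$ is *quasi-homogeneous* if it is isomorphic to the zero set of a weighted homogeneous polynomial with positive weights.

**Fact 1.4** (K. Saito [S]). *An isolated singularity $X=\{f=0\}$ is quasi-homogeneous if and only if $f\in J_f$.*

**Fact 1.5** (Kouchnirenko [K]). *Suppose that the Newton polyhedron of $f$ meets every coordinate axis, and that the exponents of $f$ on each compact face are linearly independent. Then the critical point is isolated, and*
$$\mu=\sum_{k=0}^n(-1)^{n-k}\,k!\,V_k .$$
*Here $V_0=1$, and $V_k$ is the sum of the volumes under the Newton boundary in the $k$-dimensional coordinate subspaces.*

The independence hypothesis implies Kouchnirenko's nondegeneracy condition.

We also need a known lower estimate for $\mu$ (cf. [FT]).

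**Proposition 1.6.** *Let $u_1,\dots,u_n$ be rational numbers with $0<u_j<1$. Suppose that $\mu<\infty$ and that $\langle u,a\rangle\ge1$ for every monomial $x^a$ of $f$. Then*
$$\mu\ge\prod_{j=1}^n\frac{1-u_j}{u_j}.$$

*Proof.* Write $u_j=q_j/q$ with positive integers $q_j,q$, and substitute $x_j=y_j^{q_j}$. The ring $\mathbb C\{y\}$ is free of rank $\prod q_j$ over $\mathcal O$, so $J_f\,\mathbb C\{y\}$ has colength $\mu\prod q_j$. Its $j$-th generator has order at least $q-q_j$. The local intersection number of $n$ hypersurfaces is at least the product of their multiplicities [F, Corollary 12.4]. Hence $\mu\prod q_j\ge\prod(q-q_j)$. ∎

## §2. Characters and lattice points: some technical lemmas

Let $G\subset GL_n(\mathbb C)$ be a finite group of diagonal matrices. Let $\Gamma$ be its character group, written additively, so that $\#\Gamma=\#G$. Denote by
$$w:\mathbb Z^n\longrightarrow\Gamma$$
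the homomorphism sending $b$ to the character by which $G$ acts on $x^b$. It is surjective because $G$ acts faithfully. As $\Gamma$ is finite, we also have $w(\mathbb N^n)=\Gamma$.

Fix $\delta\in\Gamma$ and an integer $m\ge3$.

**Definition 2.1.** A point $z\in\mathbb N^n$ is a *corner* if $|z|\ge m-1$ and
$$w(z)=\delta-w(e_j)\quad\text{for some } j.$$
The *staircase* $\mathcal D$ is the set of $b\in\mathbb N^n$ for which there is no corner $z\le b$.

**Lemma 2.2.** *Let $f\in\mathfrak m^m$ be a semi-invariant of character $\delta$. Then the monomials $x^b$ with $b\in\mathcal D$ and $|b|\le t$ are linearly independent modulo $(f,J_f)+\mathfrak m^{t+1}$, for every $t$. In particular $\#\mathcal D\le\tau$.*

*Proof.* Every monomial $x^a$ of $f$ satisfies $|a|\ge m$ and $w(a)=\delta$. So $a-e_j$ is a corner whenever $a_j>0$. It follows that every monomial of $f$, and of each $\partial_jf$, is divisible by $x^z$ for some corner $z$. The same is then true for every element of the ideal $(f,J_f)$. Hence, for $b\in\mathcal D$ with $|b|\le t$, the coefficient of $x^b$ is a linear form vanishing on $(f,J_f)+\mathfrak m^{t+1}$. ∎

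**Lemma 2.3 (simultaneous translation).** *Suppose $\delta=0$, and put $k=m-1$. For any $a_1,\dots,a_k\in\mathbb N^n$ there are $\eta\in\Gamma$ and $b_1,\dots,b_k\in\mathcal D$ such that*
$$w(b_i)=w(a_i)+\eta\quad(1\le i\le k),\qquad \sum|b_i|\le\sum|a_i| .$$

*Proof.* Consider all tuples $(\eta;b_1,\dots,b_k)$ with $b_i\in\mathbb N^n$ and $w(b_i)=w(a_i)+\eta$ for every $i$. One such tuple is $(0;a_1,\dots,a_k)$. Choose a tuple for which $\sum|b_i|$ is minimal.

Suppose that some $b_i$, say $b_1$, is not in $\mathcal D$. Then there is a corner $z\le b_1$, with $|z|\ge k$ and $w(z)=-w(e_j)$ for some $j$. Put
$$b_1'=b_1-z,\qquad b_i'=b_i+e_j\quad(2\le i\le k),\qquad \eta'=\eta+w(e_j).$$
Each $b_i'$ lies in $\mathbb N^n$ and satisfies $w(b_i')=w(a_i)+\eta'$. But
$$\sum|b_i'|=\sum|b_i|-|z|+(k-1)<\sum|b_i|,$$
which contradicts the minimality. ∎

When $\delta\ne0$ we use the following variant.

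**Lemma 2.4.** *Let $\delta$ be arbitrary, and let $L$ be a positive integer. Suppose that $\gamma=w(a)$ for some $a\in\mathbb Z^n$ with $|a|\le L$. Then*
$$\gamma=w(b^+)-w(b^-)+\nu\delta$$
*for some $b^+,b^-\in\mathcal D$ and some integer $\nu$ with $|\nu|\le L$.*

*Proof.* Consider the pairs $(b,\nu)\in\mathbb Z^n\times\mathbb Z$ such that
$$\gamma=w(b)+\nu\delta,\qquad |b|+|\nu|\le L .$$
One such pair is $(a,0)$. Choose a pair with $|b|$ minimal, and write $b=b^+-b^-$, where $b^+,b^-\in\mathbb N^n$ have disjoint supports.

Suppose there is a corner $z\le b^+$, with $w(z+e_j)=\delta$. Put $(b',\nu')=(b-z-e_j,\ \nu+1)$. Then $\gamma=w(b')+\nu'\delta$, and since $|z|\ge2$,
$$|b'|\le|b|-|z|+1\le|b|-1 .$$
So $|b'|+|\nu'|\le L$, and $(b',\nu')$ contradicts the minimality.

If there is a corner $z\le b^-$, the pair $(b+z+e_j,\ \nu-1)$ gives the same contradiction. Hence $b^+,b^-\in\mathcal D$. ∎

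## §3. A bound whose exponent depends only on the multiplicity

**Theorem 3.0.** *Let $f\in\mathfrak m^m$, with $m\ge3$, have an isolated critical point, and let $G\subset\operatorname{Aut}(f)$ be finite. If $G$ is abelian, then*
$$(\#G)^{m-2}\le\tau^{m-1}.$$
*In general, $\#G\le J(n)\,\tau^{(m-1)/(m-2)}$. If $n\ge m$, the exponent $(m-1)/(m-2)$ cannot be lowered, even if $\tau$ is replaced by $\mu$ and a constant factor depending on $n$ is allowed.*

*Remark.* For non-abelian groups a factor depending on $n$ is necessary. The germ $\sum x_i^3$ has $\mu=2^n$ and a symmetry group of order $3^n\,n!$.

The optimality comes from the following germs.

**Example 3.1.** Let $3\le m\le n$ and $p>m$. Put
$$h=x_1\cdots x_m+\sum_{i\le m}x_i^p,\qquad f=h+\sum_{i>m}x_i^m .$$
The group
$$\{(\zeta_1,\dots,\zeta_m):\ \zeta_i^p=1,\ \zeta_1\cdots\zeta_m=1\}$$
preserves $f$ and has order $p^{m-1}$.

The Newton polyhedron of $h$ in $\mathbb R^m$ has $m$ compact facets. The $j$-th has vertices $(1,\dots,1)$ and $pe_i$ for $i\ne j$, and these have determinant $\pm p^{m-1}$. On each proper coordinate subspace, $h$ restricts to a Fermat polynomial of degree $p$. Fact 1.5 therefore gives
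$$\mu(h)=mp^{m-1}+\sum_{k=0}^{m-1}(-1)^{m-k}\binom mk p^k=(p-1)^m-p^m+mp^{m-1}.\tag{3.1.1}$$
This is asymptotic to $\binom m2p^{m-2}$ as $p\to\infty$. The Milnor algebra of a sum in separate variables is the tensor product of the Milnor algebras, so $\mu(f)=(m-1)^{n-m}\mu(h)$.

*Proof of Theorem 3.0.* By Facts 1.1 and 1.2 we may assume that $G$ is diagonal. Use the notation of §2, with $\delta=0$ and $k=m-1$. Let $\Delta\subset\Gamma^k$ be the diagonal subgroup. Since $w(\mathbb N^n)=\Gamma$, Lemma 2.3 shows that the map
$$\mathcal D^k\longrightarrow\Gamma^k/\Delta,\qquad (b_1,\dots,b_k)\longmapsto\big(w(b_1),\dots,w(b_k)\big)$$
is surjective. Together with Lemma 2.2 this gives
$$(\#G)^{k-1}\le(\#\mathcal D)^k\le\tau^k .$$

In Example 3.1 the group has order $p^{m-1}$, while $\tau\le\mu=O(p^{m-2})$. So the exponent is optimal. ∎

## §4. A linear bound for germs of large multiplicity

**Theorem 4.1.** *Let $f\in\mathfrak m^m$ have an isolated critical point, where $m\ge3$ and $m>n$. Let $G\subset\operatorname{Aut}(f)$ be finite. If $G$ is abelian, then*
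$$\#G\le\frac m{m-n}\,\mu .$$
*In general, $\#G\le J(n)\frac m{m-n}\mu$. The exponent $1$ cannot be lowered.*

*Proof.* Assume that $G$ is diagonal. Put $N=\#G$ and $\Lambda=\ker w$, a sublattice of index $N$ in $\mathbb Z^n$. Consider the rational polyhedron
$$P=\operatorname{conv}\{a\in\Lambda\cap\mathbb N^n:\ |a|\ge m\}+\mathbb R^n_{\ge0}.$$
It contains all the exponents of $f$, and it contains the points $mNe_i$.

Let $t$ be the least real number such that $(t,\dots,t)\in P$. Then $t\ge m/n$. Choose a facet through this point. As all coordinates of the point are positive, the facet is given by an inequality $\langle u,\cdot\rangle\ge1$ with $u\in\mathbb Q^n_{\ge0}$. Since $mNe_i\in P$, every $u_i$ is positive. Also
$$\sum u_i=\frac1t\le\frac nm<1 .$$

The facet is therefore compact, and it has $n$ linearly independent vertices $a_1,\dots,a_n\in\Lambda$. The determinant of the matrix $(a_{ji})$ is a nonzero multiple of $N$. The matrix $(a_{ji}u_i)$ has nonnegative entries and all row sums equal to $1$, so its determinant has absolute value at most $1$. Hence $N\prod u_i\le1$. By Proposition 1.6,
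$$\mu\ge\frac{\prod(1-u_i)}{\prod u_i}\ge N\Big(1-\sum u_i\Big)\ge N\,\frac{m-n}m .$$

For the last assertion, take $f=\sum x_i^p$ with $p\ge m$. It has $\mu=(p-1)^n$ and an abelian symmetry group of order $p^n$. ∎

# Chapter II. Automorphisms of the hypersurface: a cubic bound

## §5. Singularities which are not quasi-homogeneous

An automorphism of $X$ need not preserve any equation of $X$. If $X$ is quasi-homogeneous, then $\operatorname{Aut}(X)$ contains $\mathbb C^*$, and no bound is possible. In multiplicity at least $3$ this is the only obstruction.

**Theorem 5.1.** *Let $X\subset(\mathbb C^n,0)$ be an isolated hypersurface singularity of multiplicity at least $3$ which is not quasi-homogeneous. Let $G\subset\operatorname{Aut}(X)$ be finite. If $G$ is abelian, then*
$$\#G\le\min\{2(n+1)\tau^3,\ (\tau+1)^n\}.$$
*In general the same bound holds with an additional factor $J(n)$. For every $n\ge2$ the exponent $\min\{3,n\}$ cannot be lowered, even if $\tau$ is replaced by $\mu$.*

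**Lemma 5.2.** *Let $X$ be as in Theorem 5.1, and let $f$ be any equation of $X$. Then $f$ has $n+1$ monomials of degree at most $\tau+1$ whose exponents are affinely independent.*

*Proof.* Let $g\in\mathfrak m^3$ be the Taylor polynomial of $f$ of degree $\tau+1$. By Fact 1.3, it has an isolated critical point and defines a singularity isomorphic to $X$.

Suppose the exponents of $g$ lie on a hyperplane $\langle u,\cdot\rangle=c$, with $u\in\mathbb Z^n\setminus\{0\}$. Then
$$\sum u_ix_i\,\partial_ig=c\,g .$$
If $c\ne0$, then $g\in J_g$, and $X$ is quasi-homogeneous by Fact 1.4. If $c=0$, then $g$ is preserved by the matrices $\operatorname{diag}(s^{u_1},\dots,s^{u_n})$ for all $s\in\mathbb C^*$. So $\operatorname{Aut}(g)$ contains arbitrarily large finite cyclic groups, contrary to Theorem 3.0. ∎

**Example 5.3.** (a) For $n\ge3$ and $p\ge4$, let
$$f=x_1x_2x_3+x_1^p+x_2^p+x_3^p+\sum_{i>3}x_i^3 .$$
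By Example 3.1, $\mu=2^{n-3}(3p-1)$.

The diagonal matrices which act by one and the same scalar on all $n+1$ monomials of $f$ form a subgroup of $\operatorname{Aut}(X)$. Its order is the absolute value of the determinant of the vectors $pe_i-(e_1+e_2+e_3)$ for $i\le3$ and $3e_i-(e_1+e_2+e_3)$ for $i>3$. This equals $3^{n-3}p^2(p-3)$.

Write $[x^a]\varphi$ for the coefficient of $x^a$ in $\varphi$, and put
$$\lambda(\varphi)=[x_1x_2x_3]\varphi-\frac1p\sum_{i\le3}[x_i^p]\varphi .$$
A product $x^a\partial_jf$ involves one of these four monomials only if $j\le3$ and $x^a=x_j$, and then $\lambda(x_j\partial_jf)=1-1=0$. So $\lambda$ vanishes on $J_f$. On the other hand $\lambda(f)=1-3/p\ne0$. By Fact 1.4, $X$ is not quasi-homogeneous.

(b) For $n=2$ and $p\ge5$, let $f=x^2y^2+x^p+y^p$. Fact 1.5 gives $\mu=2p+1$. The corresponding diagonal group has order $(p-2)^2-4=p(p-4)$. The linear form
$$[x^2y^2]-\tfrac2p\big([x^p]+[y^p]\big)$$
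vanishes on $J_f$ and takes the value $1-4/p$ on $f$. So $X$ is not quasi-homogeneous.

*Proof of Theorem 5.1.* By Facts 1.1 and 1.2 we may assume that $G$ is diagonal and that $f$ is a semi-invariant, of character $\delta$. Use the notation of §2 with $m=3$.

Let $a_0,\dots,a_n$ be exponents given by Lemma 5.2, and put $v_i=a_i-a_0$. The vectors $v_1,\dots,v_n$ are linearly independent, they lie in $\ker w$, and $|v_i|\le2(\tau+1)$.

First, $\#G$ divides $|\det(v_1,\dots,v_n)|$. This determinant is $n!$ times the volume of the simplex with vertices $a_0,\dots,a_n$. That simplex lies in $\{a\in\mathbb R^n_{\ge0}:|a|\le\tau+1\}$, so $\#G\le(\tau+1)^n$.

Second, every point of $\mathbb Z^n$ is congruent modulo $\sum\mathbb Zv_i$ to a lattice point $\sum s_iv_i$ with all $|s_i|\le\frac12$. Hence every $\gamma\in\Gamma$ has the form $w(a)$ with
$$|a|\le L:=n(\tau+1).$$
Lemmas 2.4 and 2.2 now give
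$$\#G\le(2L+1)(\#\mathcal D)^2\le(2n\tau+2n+1)\,\tau^2 .$$
The staircase contains $0,e_1,\dots,e_n$, so $\tau\ge n+1$. Therefore $2n+1<2\tau$, and $\#G\le2(n+1)\tau^3$.

In Example 5.3 the Milnor number is linear in $p$, while the order of the group is a polynomial in $p$ of degree $\min\{3,n\}$. So the exponent is optimal. ∎

## §6. Further results

Lemma 2.3 also says which characters occur in the cohomology of the Milnor fibre $F$ of $f$.

**Theorem 6.1.** *Let $f$ and $m$ be as in Theorem 3.0, and let $G\subset\operatorname{Aut}(f)$ be finite abelian. For any characters $\gamma_1,\dots,\gamma_{m-1}$ of $G$, there is a character $\eta$ such that all the $\gamma_i+\eta$ occur in $\widetilde H^{n-1}(F,\mathbb C)$. In particular, $\operatorname{End}\widetilde H^{n-1}(F,\mathbb C)$ contains the regular representation of $G$.*

*Proof.* Assume that $G$ is diagonal. By a theorem of Wall [W1], the $G$-module $\widetilde H^{n-1}(F,\mathbb C)$ is isomorphic to
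$$\Omega^n/df\wedge\Omega^{n-1}=(\mathcal O/J_f)\,dx_1\wedge\dots\wedge dx_n .$$
By Lemma 2.2, it contains the character $w(b)+w(1,\dots,1)$ for every $b\in\mathcal D$. The first assertion now follows from Lemma 2.3. Applying it with $\gamma_2=0$ shows that every character of $G$ is a difference of two characters occurring in the cohomology. ∎

For critical points which are not isolated, the same argument bounds the dimension of a torus of symmetries.

**Theorem 6.2.** *Let $f\in\mathfrak m^m$, with $m\ge3$, be invariant under an algebraic torus $T\subset GL_n(\mathbb C)$ of dimension $r$. Then the critical locus of $f$ has dimension at least*
$$\frac{m-2}{m-1}\,r$$
*at the origin. Equality occurs whenever $m-1$ divides $r$.*

*Proof.* We may assume that $T$ is diagonal. Let $s$ be the Krull dimension of $\mathcal O/J_f$. The Hilbert–Samuel function
$$H(t)=\dim\mathcal O/(J_f+\mathfrak m^{t+1})$$
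is $O(t^s)$.

Let $G\cong(\mathbb Z/p)^r$ be the $p$-torsion subgroup of $T$, and put $k=m-1$. Every character of $G$ has the form $w(a)$ with $0\le a_i<p$. By Lemma 2.3, every element of $\Gamma^k/\Delta$ is represented by $k$ points of $\mathcal D$, each of degree at most $knp$. By Lemma 2.2, there are at most $H(knp)$ points of $\mathcal D$ of such degree. Hence
$$p^{r(k-1)}\le H(knp)^k=O(p^{sk}).$$
Letting $p\to\infty$ gives $r(k-1)\le sk$.

For equality, take the sum of $\ell$ squarefree monomials of degree $m$ in disjoint sets of variables, with $n=\ell m$. It is invariant under a torus of dimension $\ell(m-1)$, and its critical locus has dimension $\ell(m-2)$. ∎

We leave open the exact exponent in Theorem 5.1 when $n\ge3$ and the multiplicity is required to be at least some $m\ge4$.
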